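\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\alb}{\alpha_z^{\mathrm{lb}}}
\newcommand{\aub}{\alpha_z^{\mathrm{ub}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title{Truncated Wirtinger Flow\\ Is Nearly as Easy to Analyze as Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Cand\`es proved that truncated Wirtinger flow recovers a vector in $\R^n$ from $O(n)$ Gaussian quadratic equations at a geometric rate. We give a short proof of their theorem. Each iteration is exactly a weighted least-squares step, and near the solution the truncation rules confine every weight to $[0,1]$, up to a small error. The only probabilistic input is a uniform estimate for sample covariance matrices, which we prove in a few lines and which also handles the initialization and the line search. The argument covers all admissible thresholds and every step size up to $0.49$, and it holds for all signals at once. A small addition gives stability under noise.
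\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Suppose that an unknown vector $x\in\R^n$ is observed only through
\begin{equation}\label{eq:model}
y_i=(a_i^\top x)^2,\qquad i=1,\dots,m,
\end{equation}
where the $a_i\sim\mathcal N(0,I_n)$ are known and independent. This is the real Gaussian model of phase retrieval. The data do not determine the sign of $x$, so errors are measured by $\dist(z,x):=\min\|z\pm x\|$. We also consider noisy data $y_i=(a_i^\top x)^2+\eta_i$.

\subsection{Nonconvex optimization}

Wirtinger flow \cite{CLS} solves \eqref{eq:model} by a spectral initialization followed by gradient steps, and its guarantee asks for $m\gtrsim n\log n$. Chen and Cand\`es \cite{CC} removed the logarithm, and allowed a constant step size, by discarding atypical terms in both stages. Their method is called \emph{truncated Wirtinger flow} (TWF).

Their analysis of the gradient stage takes seven lemmas. The set of retained equations is split into two branches, a quadratic sum and two cubic sums are estimated by three covering arguments with smoothed indicators, and the norm of the gradient is bounded separately. The initialization needs another concentration argument. The line search is treated in a sketch, which omits the lower bound on the step.

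\subsection{This paper: TWF as weighted least squares}

We replace this analysis by two observations.
\begin{enumerate}
\item The error $h=z-x$ is updated by $h\mapsto(I-4\mu W)h$, where $W=\frac1m\sum_iw_ia_ia_i^\top$. The truncation rules bound each weight $w_i$ individually, so no cubic sum has to be estimated.
\item The matrix $W$ then lies between sample covariances restricted to slabs. A uniform lower bound for such matrices follows by counting points, and the upper bound follows by taking complements.
\end{enumerate}

\subsection{Main results}

The algorithm and its admissible thresholds are recalled in Section~\ref{sec:alg}. The thresholds are regarded as fixed, and ``constant'' means a positive number that depends on them alone. The first result is the main theorem of \cite{CC}.

\begin{theorem}[\textbf{Exact recovery}]\label{thm:exact}
Run TWF with a fixed step size $0<\mu\le0.49$, or with backtracking with ratio $\beta\in(0,1)$. Put $\rho=\mu/100$ in the first case and $\rho=\beta/1000$ in the second. There are constants $c_0,c_1,c_2$ and $\nu<1$ such that if $m\ge c_0n$, then with probability at least $1-c_1e^{-c_2m}$,
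\[
\dist(z^{(t)},x)\le\nu(1-\rho)^t\|x\|\qquad\text{for all }t\ge0,
\]
simultaneously for all $x\in\R^n$.
\end{theorem}

\begin{remark}
The largest step size allowed in \cite[Remark 1]{CC} is always below $0.994/2.04<0.49$, and is about $0.3$ for typical thresholds.
\end{remark}

\begin{theorem}[\textbf{Stability}]\label{thm:noise}
Let $y_i=(a_i^\top x)^2+\eta_i$ and $\sigma:=\|\eta\|/\sqrt m$. There are constants $c_3,c_4$ such that, on the event of Theorem~\ref{thm:exact},
\[
\dist(z^{(t)},x)\le\max\big\{\nu(1-\rho)^t\|x\|,\ c_4\sigma/\|x\|\big\}\qquad\text{for all }t\ge0,
\]
simultaneously for all $x\ne0$ and all $\eta$ with $\sigma\le c_3\|x\|^2$. If $x$ is fixed, $\|x\|$ exceeds a constant, and the $y_i$ are independent $\mathsf{Poisson}((a_i^\top x)^2)$ variables given the $a_i$, then $\dist(z^{(t)},x)\le\nu(1-\rho)^t\|x\|+2c_4$ for all $t$, with probability $1-O(1/m)$.
\end{theorem}

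This contains \cite[Theorem 2]{CC}, which assumes $\|\eta\|_\infty\lesssim\|x\|^2$ and, for Poisson data, $\|x\|\ge\log^{1.5}m$.

Several ingredients have precedents. Kolte and \"Ozg\"ur \cite{KO} write the gradient with the same weights when analyzing an incremental variant of TWF, and then follow the covering arguments of \cite{CC}. Writing a gradient step as a matrix acting on the error is standard; see for instance \cite{MWCC}. The amplitude-based methods of \cite{ZZLC,WGE} also need only $O(n)$ equations, but they are different algorithms. Closest in spirit is the work of Hand, Leong and Voroninski \cite{HLV}, who deduce local convergence of amplitude flow from one uniform matrix inequality over wedges. They prove it by Lipschitz approximation and a refined covering argument, and our Lemma~\ref{lem:main} is an inequality of the same kind. Vapnik--Chervonenkis (VC) theory was applied to phase retrieval in \cite{BR,DR,TV}; in particular, Tan and Vershynin \cite{TV} combine it with chaining to control covariances on wedges. Bounding a quadratic form from below by counting points in its level sets is an idea from Koltchinskii and Mendelson \cite{KM}. Our contribution is the pointwise bound \eqref{eq:sandwich} on the weights, and the reduction of the whole theorem to one elementary lemma.

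\section{Algorithm: Truncated Wirtinger Flow}\label{sec:alg}

Everything in this section comes from \cite{CC}. The thresholds $\alb,\aub,\alpha_h,\alpha_y,\alpha_p$ are positive numbers, and $\xi$ denotes a standard normal variable.

\subsection{Gradient stage}

The update is $z^{(t+1)}=z^{(t)}+\mu_t\,p(z^{(t)})$, where
\[
p(z):=\frac2m\sum_{i\in\cT}\frac{y_i-(a_i^\top z)^2}{a_i^\top z}\,a_i .
\]
With $K:=\frac1m\sum_l|y_l-(a_l^\top z)^2|$, the set $\cT$ consists of the indices that obey both
\begin{equation}\label{eq:rules}
\alb\le\kappa_i\frac{|a_i^\top z|}{\|z\|}\le\aub
\qquad\text{and}\qquad
|y_i-(a_i^\top z)^2|\le\alpha_hK\kappa_i\frac{|a_i^\top z|}{\|z\|}.
\end{equation}
Here $\kappa_i=\kappa(a_i)$. The proofs in \cite{CC} take $\kappa\equiv1$. The pseudocode there has $\kappa(a)=\sqrt n/\|a\|$, with a footnote that this factor is close to $1$. We treat both versions together. For $\kappa\equiv1$ the dimension is arbitrary. For the normalized version we assume that $n$ exceeds a constant, and Section~\ref{sec:disc} shows that this cannot be avoided.

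\subsection{Spectral initialization}

Let $\lambda_0^2:=\frac1m\sum_iy_i$, and let $\tilde z$ be a unit eigenvector for the largest eigenvalue of
\[
Y:=\frac1m\sum_iy_ia_ia_i^\top\one_{\{|y_i|\le\alpha_y^2\lambda_0^2\}} .
\]
The starting point is $z^{(0)}:=(mn/\sum_i\|a_i\|^2)^{1/2}\lambda_0\tilde z$. If $x=0$ in \eqref{eq:model}, then $z^{(0)}=0$ is exact and the algorithm stops. We assume $x\neq0$ from now on.

\subsection{Algorithmic parameters}

Throughout, $\alpha_y\ge3$. Let $J:=[0,\sqrt{1.01}\,\alb]\cup[\sqrt{0.99}\,\aub,\infty)$ and
\[
\zeta_1:=\max\big\{\E[\xi^2\one_{\{|\xi|\in J\}}],\ \PP(|\xi|\in J)\big\},\qquad
\zeta_2:=\E[\xi^2\one_{\{|\xi|>0.473\alpha_h\}}],\qquad \zeta:=\zeta_1+\zeta_2 .
\]

\paragraph{Fixed step size.} Here $\mu_t\equiv\mu$, and we assume only that $\zeta<0.995$. This is implied by the condition $2\zeta+\sqrt{8/(9\pi)}\,\alpha_h^{-1}<1.99$ of \cite[Table 1]{CC}.

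\paragraph{Backtracking.} Here $\alb\le0.1$, $\aub\ge5$, $\alpha_h\ge6$ and $\alpha_p\ge5$, as in \cite[Table 1]{CC}. The extreme values give $\zeta_1<0.081$ and $\zeta_2<0.046$, so $\zeta<0.13$. At the current point $z$, with $p=p(z)$, put
\begin{gather*}
\widehat\cT:=\{i:\ |a_i^\top z|\ge\alb\|z\|,\ |a_i^\top p|\le\alpha_p\|p\|\},\\
F(\tau):=\frac1m\sum_{i\in\widehat\cT}\big[\ell_i(z+\tau p)-\ell_i(z)\big],\qquad
\ell_i(z):=y_i\log\big((a_i^\top z)^2\big)-(a_i^\top z)^2 .
\end{gather*}
As in \cite[Appendix D]{CC}, the set $\widehat\cT$ stays fixed during the search. Starting from $\tau=1$, one multiplies $\tau$ by $\beta$ until $F(\tau)\ge\frac12\tau\|p\|^2$, and takes $\mu_t=\tau$. If the search never ends, we set $\mu_t=0$; this will matter only for noisy data.

\section{Why the analysis is short}\label{sec:why}

Write $u_i=a_i^\top z$, $s_i=a_i^\top x$ and $h=z-x$. Since $u_i^2-s_i^2=(u_i+s_i)\,a_i^\top h$, noiseless data give the identity
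\begin{equation}\label{eq:W}
p(z)=-4Wh,\qquad W:=\frac1m\sum_iw_ia_ia_i^\top,\qquad
w_i:=\begin{cases}\frac12(1+s_i/u_i),&i\in\cT,\\0,&i\notin\cT.\end{cases}
\end{equation}
If all weights were $1$, this would be gradient descent on the linear system $a_i^\top z=s_i$, in which the signs are known.

Informally, the danger is that $s_i/u_i$ might be huge. But near the solution $K$ is small, and the rules \eqref{eq:rules} then say that $s_i^2/u_i^2\approx1$ for every retained index. So a retained equation has weight close to $1$ if its sign is guessed correctly, and close to $0$ if it is not. An equation with the wrong sign switches itself off. It remains to see that enough weights are close to $1$, and this happens whenever $a_i^\top z$ and $a_i^\top h$ have typical sizes.

\section{Exact recovery from noiseless data}\label{sec:exact}

The notation $O(\cdot)$ hides constants that depend only on the thresholds. We fix $\epsilon>0$, depending only on the thresholds, small enough for the finitely many inequalities below, and we put $\delta:=\epsilon^3$. The next three statements are deterministic. They hold on the event $\cG$ of Lemma~\ref{lem:main}, for all $x\neq0$ and all $z$ with $0<\|z-x\|\le\epsilon\|x\|$.

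\begin{proposition}[\textbf{Gradient stage}]\label{prop:W}
The matrix in \eqref{eq:W} obeys $(0.999-\zeta)I\preceq W\preceq1.01\,I$.
\end{proposition}

\begin{proposition}[\textbf{Initialization}]\label{prop:init}
$\dist(z^{(0)},x)\le\epsilon\|x\|$.
\end{proposition}

\begin{proposition}[\textbf{Line search}]\label{prop:ls}
Backtracking at $z$ returns a step size in $[0.15\beta,\,0.4]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose the sign of $x$ so that $\|z^{(0)}-x\|\le\epsilon\|x\|$. A step of size $\mu\le0.49$ replaces $h$ by $(I-4\mu W)h$. Since $\zeta<0.995$, the spectrum of $W$ lies in $[0.004,1.01]$, and so
\begin{equation}\label{eq:contract}
\|I-4\mu W\|\le\max\{1-0.016\mu,\ 4.04\mu-1\}=1-0.016\mu .
\end{equation}
Under either rule for the step size, the error therefore shrinks by a factor $1-\rho$, and the iterate stays in the ball. (If $h=0$, then $p=0$.) The theorem follows by induction, with $\nu=\epsilon$.
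\end{proof}

Proposition~\ref{prop:W} is proved below, and the other two in Appendices~\ref{app:init} and~\ref{app:ls}.

\subsection{Preliminary facts about restricted covariances}

For $B\subseteq\R^n$ and $a\sim\mathcal N(0,I_n)$, define
\[
\hS(B):=\frac1m\sum_i\one_B(a_i)\,a_ia_i^\top,\qquad \Sigma(B):=\E[\one_B(a)\,aa^\top].
\]
For a unit vector $v$ and a Borel set $L\subseteq[0,\infty)$, rotational invariance gives
\begin{equation}\label{eq:slab}
\Sigma(\{|a^\top v|\in L\})=\E[\xi^2\one_{\{|\xi|\in L\}}]\,vv^\top+\PP(|\xi|\in L)\,(I-vv^\top).
\end{equation}
Let $B_0:=\{a:\kappa(a)^{-2}\notin[0.99,1.01]\}$, which is empty if $\kappa\equiv1$. In the normalized version, Cauchy--Schwarz gives $\|\Sigma(B_0)\|\le\sqrt{3\PP(a\in B_0)}$, and this is at most $\delta$ once $n$ exceeds a constant. Let $\cB$ consist of $B_0$, its complement, and all Boolean combinations of four closed affine half-spaces.

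\begin{lemma}\label{lem:main}
There are constants $c_0,c_1,c_2$ such that if $m\ge c_0n$, the following event $\cG$ has probability at least $1-c_1e^{-c_2m}$:
\[
\|\hS(B)-\Sigma(B)\|\le\delta\quad\text{for all }B\in\cB,\qquad\text{and}\qquad\frac1m\sum_i\kappa_i^2a_ia_i^\top\preceq2I .
\]
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. The lemma is uniform over $\cB$, so we may apply it to sets that depend on the data.

\subsection{Proof of Proposition \ref{prop:W}}

By homogeneity we may take $\|z\|=1$, so that $\|h\|\le2\epsilon$.

\paragraph{Step 1: the size of $K$.} Put $k=z+x$ and $B=\{a:(a^\top h)(a^\top k)\ge0\}\in\cB$. Then $\|k\|=2+O(\epsilon)$, and
\[
K=\frac1m\sum_i|a_i^\top h|\,|a_i^\top k|=h^\top\big(\hS(B)-\hS(B^c)\big)k=\E\big[|a^\top h|\,|a^\top k|\big]+O(\delta)\|h\| .
\]
The expectation is at most $\|h\|\|k\|$. If $\phi$ is the angle between $h$ and $k$, polar coordinates show that it equals $\|h\|\|k\|\,\E|\cos\phi+\cos\Theta|$, with $\Theta$ uniform on the circle. As $\cos\Theta$ is symmetric, $\E|\cos\phi+\cos\Theta|\ge\E|\cos\Theta|=2/\pi$. Hence $1.2\|h\|\le K\le2.1\|h\|$. We shall use only
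\begin{equation}\label{eq:K}
\|h\|\le K\le3\|h\| .
\end{equation}

\paragraph{Step 2: no weight is far from $[0,1]$.} For $i\in\cT$, the two rules \eqref{eq:rules} give
\[
\Big|\frac{s_i^2}{u_i^2}-1\Big|\le\frac{\alpha_hK\kappa_i}{|u_i|}\le\frac{\alpha_hK\kappa_i^2}{\alb}=O(\epsilon)\kappa_i^2 .
\]
Thus $|s_i/u_i|\le1+O(\epsilon)\kappa_i^2$, and $w_i$ is within $O(\epsilon)\kappa_i^2$ of $[0,1]$. For $i\notin\cT$ we have $w_i=0$.

\paragraph{Step 3: typical weights are close to $1$.} Put
\[
B_1:=\{a:|a^\top z|\in J\},\qquad B_2:=\{a:|a^\top h|>0.473\alpha_h\|h\|\},
\]
and suppose that $a_i\notin B_0\cup B_1\cup B_2$. Then the first rule in \eqref{eq:rules} holds, $\kappa_i>0.99$, and $a_i^\top h/u_i=O(\epsilon)$. The second rule also holds, because
\[
|s_i^2-u_i^2|=|a_i^\top h|\,|2u_i-a_i^\top h|\le0.95\,\alpha_h\|h\|\,|u_i|\le\alpha_hK\kappa_i|u_i| .
\]
So $i\in\cT$ and $w_i=1-a_i^\top h/(2u_i)=1+O(\epsilon)$.

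\paragraph{Conclusion.} By Steps 2 and 3, there is a constant $C$ such that for every $i$,
\begin{equation}\label{eq:sandwich}
1-\one_{B_0}(a_i)-\one_{B_1}(a_i)-\one_{B_2}(a_i)-C\epsilon\kappa_i^2\ \le\ w_i\ \le\ 1+C\epsilon\kappa_i^2 .
\end{equation}
By \eqref{eq:slab}, $\|\Sigma(B_1)\|\le\zeta_1$ and $\|\Sigma(B_2)\|\le\zeta_2$; the latter uses $\E[\xi^2\mid|\xi|>r]\ge1$ for all $r\ge0$. Multiply \eqref{eq:sandwich} by $a_ia_i^\top$, average over $i$, and apply Lemma~\ref{lem:main}. This gives
\begin{equation}\label{eq:sharp}
(1-\zeta-O(\epsilon))\,I\preceq W\preceq(1+O(\epsilon))\,I,
\end{equation}
which proves the proposition. \qed

\section{Stability}\label{sec:noise}

This section proves Theorem~\ref{thm:noise} and is not needed for Theorem~\ref{thm:exact}. We work on $\cG$. The new point is that a small set of indices has little effect: if $|S|\le\gamma^2m$, then for each unit vector $v$,
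\begin{equation}\label{eq:small}
\frac1m\sum_{i\in S}(a_i^\top v)^2\le\gamma+v^\top\hS(\{(a^\top v)^2>1/\gamma\})\,v\le4\gamma+\delta ,
\end{equation}
where we used $\E[\xi^2\one_{\{\xi^2>1/\gamma\}}]\le\gamma\,\E\xi^4=3\gamma$.

\paragraph{Initialization.} Take $\|x\|=1$ and $\sigma\le\delta^2$. We still have $\lambda_0^2=1+O(\delta)$. Put $\theta=\alpha_y^2\lambda_0^2$, $S=\{i:|\eta_i|>\delta\}$ and $B=\{a:|(a^\top x)^2-\theta|\le\delta\}$. Then $|S|\le\delta^2m$, and $\|\Sigma(B)\|=O(\delta)$ by \eqref{eq:slab}. The numbers $y_i\one_{\{|y_i|\le\theta\}}$ and $s_i^2\one_{\{s_i^2\le\theta\}}$ differ by at most $\delta$ if $i\notin S$ and $a_i\notin B$, and by at most $2\theta$ otherwise. By \eqref{eq:small} and Lemma~\ref{lem:main}, the estimate \eqref{eq:Y} of Appendix~\ref{app:init} remains true. The rest of that proof is unchanged, so $\dist(z^{(0)},x)\le\epsilon\|x\|$.

\medskip
Now let $\|h\|\le\epsilon\|x\|$. Divide $x,z$ by $\|z\|$ and $y,\eta$ by $\|z\|^2$, so that $\|z\|=1$. The noise changes $K$ by at most $\sigma$. Also, $\cG$ implies $\|\frac1m\sum_ie_i\kappa_ia_i\|\le\sqrt{2/m}\,\|e\|$ for all $e\in\R^m$.

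\paragraph{Regime 1: $\sigma\le\epsilon^2\|h\|$.} The set $S=\{i:|\eta_i|>\epsilon\|h\|\}$ has at most $\epsilon^2m$ elements. Define $W$ as in \eqref{eq:W}, with $\cT\setminus S$ in place of $\cT$. The bound \eqref{eq:K} still holds. For $i\notin S$, Step~2 acquires the extra term $|\eta_i|/u_i^2=O(\epsilon)\kappa_i^2$. Step~3 acquires $|\eta_i|=O(\epsilon)\|h\||u_i|$, which fits in the gap between $0.95$ and $0.99$. So \eqref{eq:sandwich} holds with $\one_{\{i\in S\}}$ subtracted on the left, and \eqref{eq:sharp} follows from \eqref{eq:small}. Moreover,
\[
p=-4Wh+r,\qquad r=\frac2m\sum_{i\in\cT}e_i\kappa_ia_i,\qquad
e_i=\begin{cases}\eta_i/(\kappa_iu_i),&i\notin S,\\(y_i-u_i^2)/(\kappa_iu_i),&i\in S.\end{cases}
\]
By \eqref{eq:rules}, $|e_i|\le\epsilon\|h\|/\alb$ in the first case and $|e_i|\le\alpha_hK$ in the second. Hence $\|r\|=O(\epsilon)\|h\|$.

In Appendix~\ref{app:ls} we now have $4\|h\|\le(1+O(\epsilon))\|p\|/0.86$. The right side of \eqref{eq:F} gains $-p^\top r$, and it gains the average over $[0,\tau]$ of the new term $\frac2m\sum_{i\in\widehat\cT}\eta_iq_i/(u_i+\tau q_i)=O(\sigma\|p\|)$ in $F'$. Both are $O(\epsilon)\|p\|^2$, so Proposition~\ref{prop:ls} remains true. By \eqref{eq:contract},
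\[
\|h+\mu_tp\|\le(1-0.016\mu_t+O(\epsilon)\mu_t)\|h\|\le(1-\rho)\|h\| .
\]

\paragraph{Regime 2: $\sigma>\epsilon^2\|h\|$.} The second rule in \eqref{eq:rules} gives $\|p\|\le2\sqrt2\,\alpha_hK=O(\|h\|+\sigma)$. Since $\mu_t\le1$, we get $\|h+\mu_tp\|=O(\epsilon^{-2}\sigma)$.

\medskip
In the original scale, the new error is at most $\max\{(1-\rho)\|h\|,\ c_4\sigma/\|x\|\}$ in both regimes, for some constant $c_4$. Take $c_3=\min\{\delta^2,\epsilon/c_4\}$. Then the iterates never leave the ball $\|h\|\le\epsilon\|x\|$, and the first claim follows by induction.

For Poisson data, the $\eta_i$ are i.i.d.\ with $\E\eta_i^2=\|x\|^2$ and $\E\eta_i^4=\|x\|^2+9\|x\|^4$. If $\|x\|\ge\max\{1,2/c_3\}$, Chebyshev's inequality gives $\sigma\le2\|x\|\le c_3\|x\|^2$ with probability at least $1-10/m$. The second claim follows. \qed

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item \textbf{Rate and step size.} By \eqref{eq:sharp}, the contraction factor is at most $\max\{1-4\mu(1-\zeta),\,4\mu-1\}+O(\epsilon)$. So $0.49$ may be replaced by any number below $1/2$, after adjusting the constants. For $\mu>1/2$ and small $\zeta$ and $\epsilon$, the same bound shows that a step near $x$ increases the error.

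\item \textbf{Normalized rows in small dimension.} With $\kappa(a)=\sqrt n/\|a\|$, some lower bound on $n$ is necessary. The thresholds $(\alb,\aub,\alpha_h)=(1.5,10,10)$ satisfy the condition in \cite[Table 1]{CC}. For $n=2$ we have $\kappa_i|a_i^\top z|/\|z\|\le\sqrt2<\alb$, so every equation is discarded and the iterates never move.

\item \textbf{Scope.} We have not tried to make $c_0$ small. The intermediate results of \cite{CC} give an explicit radius for the basin of attraction, which our proof does not track and the theorems do not require. The minimax lower bound of \cite{CC} is a separate result that we do not revisit.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:main}}\label{app:lemma}

We use two textbook results, and they are the only results that we import.

\begin{fact}[{VC inequality; \cite[Theorem 12.5 and Chapter 13]{DGL}}]\label{fact:vc}
Let $P_m$ be the empirical measure of $m$ independent samples from $P$. Suppose that a family $\mathcal D$ of sets picks out at most $N$ subsets from any $m$ points. Then $\sup_{D\in\mathcal D}|P_m(D)-P(D)|\le\gamma$ with probability at least $1-8Ne^{-m\gamma^2/32}$. For closed affine half-spaces in $\R^n$ and $m>n$, one can take $N=N_0:=(em/(n+1))^{n+1}$.
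\end{fact}

\begin{fact}[{\cite[Theorem 5.39 and Example 5.25]{V}}]\label{fact:norm}
Let an $m\times n$ matrix have i.i.d.\ rows that are either standard Gaussian or uniform on the sphere of radius $\sqrt n$. Its operator norm is at most $\sqrt m+C\sqrt n+t$ with probability at least $1-2e^{-ct^2}$, where $C,c>0$ are absolute constants.
\end{fact}

Let $\gamma=\delta^2/9$, and let $\mathcal D$ consist of the sets $D_{B,v,t}:=B\cap\{a:(a^\top v)^2>t\}$ with $B\in\cB$, $\|v\|=1$ and $t\ge0$. There are $2^{16}$ Boolean functions of four inputs, so $\mathcal D$ picks out at most $N=2^{17}N_0^6$ subsets from $m$ points. When $m/n$ is large enough, $\log N\le m\gamma^2/64$. Facts~\ref{fact:vc} and~\ref{fact:norm} then show that, with probability at least $1-c_1e^{-c_2m}$,
\[
\sup_{D\in\mathcal D}|P_m(D)-P(D)|\le\gamma,\qquad\hS(\R^n)\preceq(1+\gamma)I,\qquad\frac1m\sum_i\kappa_i^2a_ia_i^\top\preceq2I .
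\]
Put $R=3/\delta$. For $B\in\cB$ and $\|v\|=1$,
\[
v^\top\hS(B)v=\int_0^\infty P_m(D_{B,v,t})\,dt\ge\int_0^RP(D_{B,v,t})\,dt-R\gamma\ge v^\top\Sigma(B)v-\E(\xi^2-R)_+-R\gamma .
\]
Since $\E(\xi^2-R)_+\le\E\xi^4/(4R)\le\delta/3$ and $R\gamma=\delta/3$, we get $\hS(B)\succeq\Sigma(B)-\frac23\delta I$. The same bound applied to $B^c\in\cB$ gives
\[
\hS(B)=\hS(\R^n)-\hS(B^c)\preceq(1+\gamma)I-\Sigma(B^c)+\tfrac23\delta I\preceq\Sigma(B)+\delta I .
\]
This proves the lemma. \qed

\section{Initialization: proof of Proposition \ref{prop:init}}\label{app:init}

Take $\|x\|=1$. Both $\lambda_0^2=x^\top\hS(\R^n)x$ and $\frac1{mn}\sum_i\|a_i\|^2=\frac1n\operatorname{tr}\hS(\R^n)$ are $1+O(\delta)$. Hence $z^{(0)}=(1+O(\delta))\tilde z$, and $\theta:=\alpha_y^2\lambda_0^2$ satisfies $8\le\theta=O(1)$. Now
\[
Y=\int_0^\theta\hS(\{a:t<(a^\top x)^2\le\theta\})\,dt,
\]
and each of these sets belongs to $\cB$. Lemma~\ref{lem:main} and \eqref{eq:slab} give
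\begin{equation}\label{eq:Y}
\|Y-bI-g\,xx^\top\|=O(\delta),\qquad b=\E[\xi^2\one_{\{\xi^2\le\theta\}}],\qquad g=\E[(\xi^4-\xi^2)\one_{\{\xi^2\le\theta\}}].
\end{equation}
The number $g$ increases with $\theta$ for $\theta\ge1$. At $\theta=8$ it equals $2\PP(\xi^2\le8)-40e^{-4}/\sqrt\pi>1$. The inequality $\tilde z^\top Y\tilde z\ge x^\top Yx$ therefore yields $1-(\tilde z^\top x)^2=O(\delta)$, and so $\dist^2(\tilde z,x)=2(1-|\tilde z^\top x|)=O(\delta)$. Thus $\dist(z^{(0)},x)=O(\epsilon^{3/2})\le\epsilon$. \qed

\section{Backtracking: proof of Proposition \ref{prop:ls}}\label{app:ls}

Take $\|z\|=1$, and put $q_i=a_i^\top p$ and $\hW=\frac1m\sum_{i\in\widehat\cT}a_ia_i^\top$. An index outside $\widehat\cT$ has $|a_i^\top z|<0.1$ or $|a_i^\top p|>5\|p\|$. By \eqref{eq:slab} and Lemma~\ref{lem:main}, $\hW\succeq(1-0.081-3\delta)I$. Recall also that $\zeta<0.13$. So both $W$ and $\hW$ have spectrum in $[0.86,1.01]$. In particular,
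\[
\|W-\hW\|\le0.15,\qquad4\|h\|\le\|p\|/0.86,\qquad\|p\|=O(\epsilon).
\]
The derivative of $s^2\log u^2-u^2$ with respect to $u$ is $-4(u-s)+2(u-s)^2/u$. For $0\le\tau\le1$ it follows that
\[
F'(\tau)=-4p^\top\hW(h+\tau p)+\frac2m\sum_{i\in\widehat\cT}\frac{q_i}{u_i+\tau q_i}\big(a_i^\top(h+\tau p)\big)^2 .
\]
On $\widehat\cT$ we have $|q_i/u_i|\le\alpha_p\|p\|/\alb=O(\epsilon)$, so the last term is $O(\epsilon)\|p\|^2$. Integrating and using $p=-4Wh$, we obtain
\begin{equation}\label{eq:F}
\frac{F(\tau)}\tau=\|p\|^2+4p^\top(W-\hW)h-2\tau\,p^\top\hW p+O(\epsilon)\|p\|^2 .
\end{equation}
The second term on the right is at most $(0.15/0.86)\|p\|^2<0.175\|p\|^2$ in absolute value. Hence
\[
0.82-2.02\,\tau\ \le\ \frac{F(\tau)}{\tau\|p\|^2}\ \le\ 1.18-1.72\,\tau .
\]
The ratio exceeds $\frac12$ for $\tau\le0.15$ and is below $\frac12$ for $\tau>0.4$. The search therefore stops at some $\tau\in[0.15\beta,\,0.4]$. \qed

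\end{document}
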